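\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\scr}{\mathfrak{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\rF}{\tilde{\mathrm{F}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\diam}{diam}

\title{Nichols algebra relations for screening operators by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

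\begin{document}

\begin{abstract}
Lentner showed that the screening operators attached to a basis of short vectors in a positive-definite lattice satisfy the relations of a diagonal Nichols algebra. He derived this from a quantum symmetrizer formula for integrals of Selberg type. We give short and mutually independent proofs of both theorems.

The screening operator of an arc of length $\varepsilon$ has norm at most $\sqrt{\varepsilon}$. A Nichols relation is additive in the arc once the relations of lower degree hold, so repeated bisection makes it vanish. This argument needs no singular multiple integrals, and it yields an action by bounded operators. The symmetrizer formula, for all subpolar complex parameters, follows from one pointwise inequality, which is proved by splitting a finite set of points in two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

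A \emph{screening operator} $\scr_\alpha$ is the integral of a vertex operator $Y_\alpha(z)$ around the unit circle. If the lattice containing $\alpha$ is not integral, the integrand is multivalued and $\scr_\alpha$ produces infinite sums. It is then unclear whether two screening operators can be multiplied at all, and which relations their products satisfy.

Bouwknegt, McCarthy and Pilch \cite{BMP90} obtained quantum Serre relations by ordering the integration variables. Semikhatov and Tipunin \cite{ST12} identified the general structure as a \emph{Nichols algebra}, whose product and coproduct come from merging and cutting contours. Lentner \cite{Len21} proved the corresponding theorem for the operators themselves. His article has two central statements:
\begin{itemize}
\item The \emph{analytic quantum symmetrizer formula} \cite[Main Theorem 5.20]{Len21} expresses an integral over an $n$-torus as the quantum symmetrizer of an integral over a simplex, for all subpolar complex exponents.
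\item The \emph{Nichols algebra action} \cite[Theorem 7.1]{Len21} concerns a basis $\alpha_1,\dots,\alpha_r$ of a positive-definite lattice with $\|\alpha_a\|\le1$. The $\scr_{\alpha_a}$ can be composed arbitrarily often, and they satisfy the relations of the Nichols algebra with braiding $e^{\pi\ii(\alpha_a,\alpha_b)}$.
\end{itemize}

Most of the work there concerns convergence. The integrals are controlled by a recursive redistribution of exponents due to Reiher \cite[Section 5.2]{Len21}. The passage to operators uses a Hopf algebraic associativity formula, asymptotics of generalized Selberg integrals, and the conditional convergence of a multiple series. The later accounts \cite{FL22,Len26} describe the same route. Sussman \cite{Sus23} determines the domain of convergence of such simplex integrals by blowing up the simplex to an associahedron.

\subsection{Main Results}

We prove both statements under their original hypotheses, as Theorems \ref{thm_formula} and \ref{thm_action}. Neither proof uses the other, or any lemma of \cite{Len21}.

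For the Nichols algebra action, we integrate the vertex operators only over the arc belonging to an interval $A\subset[0,1]$. The resulting operators have norm at most $|A|^{1/2}$, and those on disjoint arcs commute up to the braiding. Substitute them into a Nichols relation $x$ of degree $n$, and call the result $\scr^A(x)$. If the relations of lower degree hold, then cutting $A$ into halves $A',A''$ gives
\[
\scr^A(x)=\scr^{A'}(x)+\scr^{A''}(x),\qquad\text{while}\qquad \|\scr^A(x)\|\le C|A|^{n/2}.
\]
For $n\ge3$ this forces $\scr^A(x)=0$. The relations of degree two are ordinary commutation and anticommutation relations. The conclusion is stronger than in \cite{Len21}, since the screening operators become contractions of a Hilbert space. An approach to their composition through norms was suggested in \cite[Remark 3.12]{Len21}.

For the symmetrizer formula, we keep Lentner's decomposition of a cube into simplices and replace the analysis. A short induction gives an integrable majorant that does not depend on the radii of the torus. This settles at once the convergence of the integrals and the limit of coinciding radii.

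Several ingredients have earlier sources, although we prove all that we use. The norm bound for smeared vertex operators is known from operator algebraic conformal field theory, see Toledano Laredo \cite[Chapter VI]{TL97} and the related estimates in \cite{BMT88,Was98}. The link between the coproduct and sums of $q$-commuting operators appears in \cite{FF96,ST12}. The induction on the degree through an additive function of intervals is modelled on the uniqueness part of Lyons' extension theorem for rough paths \cite{Lyo98}. We have not found these ideas combined into a proof of the Nichols relations. Lemma \ref{lm_path} is a pointwise form of the power counting of Weinberg and Hepp \cite{Wei60,Hep66}. Splittings at the scale of the diameter are also used in \cite[Section 3]{SW26}.

\subsection{Annotated Table of Content}~

\smallskip\noindent
{\sc 2. Quantum Symmetrizers and Branches.} We define the Nichols algebra and fix the branch of $(z-w)^m$ that produces the braiding.

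\smallskip\noindent
{\sc 3. The Quantum Symmetrizer Formula.} We prove the pointwise inequality and deduce the first theorem. A reader interested only in screening operators may skip this section.

\smallskip\noindent
{\sc 4. Screening Operators on Arcs.} We prove the norm bound and the exchange relation.

\smallskip\noindent
{\sc 5. The Nichols Algebra Action.} We prove the second theorem by bisection.

\section{Quantum Symmetrizers and Branches}

\subsection{Nichols Algebras of Diagonal Type}

Let $M$ be a complex vector space with basis $x_1,\dots,x_r$ and braiding $x_a\otimes x_b\mapsto q_{ab}\,x_b\otimes x_a$, where $q_{ab}=q_{ba}\in\C^\times$. For a word $\ba=(a_1,\dots,a_n)$ we write $x_\ba=x_{a_1}\cdots x_{a_n}\in M^{\otimes n}$. A permutation $\sigma\in\Sn$ acts on words, and on all other $n$-tuples, by $(\sigma\ba)_k=a_{\sigma^{-1}(k)}$.

\begin{definition}
The \emph{quantum symmetrizer} is the endomorphism of $M^{\otimes n}$ given by
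\[
\Sym_n(x_\ba)=\sum_{\sigma\in\Sn}\Big(\prod_{i<j,\ \sigma(i)>\sigma(j)}q_{a_ia_j}\Big)\,x_{\sigma\ba}.
\]
Let $K_n$ be its kernel. The \emph{Nichols algebra} is $\bigoplus_{n\ge0}M^{\otimes n}/K_n$, and the elements of $K_n$ are its \emph{relations} of degree $n$.
\end{definition}

This is the usual definition \cite{Ros98}, written out for a diagonal braiding: the positive braid lifting $\sigma$ has one crossing for each inversion. Note that $K_0=K_1=0$.

For $S\subset\{1,\dots,n\}$ let $\ba|S$ be the subword in the positions $S$. The components $\Delta_p:M^{\otimes n}\to M^{\otimes p}\otimes M^{\otimes(n-p)}$ of the coproduct are
\begin{equation}\label{eq_coproduct}
\Delta_p(x_\ba)=\sum_{|S|=p}\Big(\prod_{i<j,\ i\notin S,\ j\in S}q_{a_ia_j}\Big)\,x_{\ba|S}\otimes x_{\ba|S^c}.
\end{equation}
The following two facts are standard.

\begin{lemma}\label{lm_algebra}~
\begin{enumerate}
\item[a)] $\Delta_p(K_n)\subset K_p\otimes M^{\otimes(n-p)}+M^{\otimes p}\otimes K_{n-p}$.
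\item[b)] $K_2$ is spanned by the elements $x_bx_a-q_{ab}\,x_ax_b$ with $q_{ab}^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) A permutation $\sigma$ amounts to the set $S=\sigma^{-1}\{1,\dots,p\}$ together with orderings of $S$ and $S^c$. Its inversions are those inside $S$, those inside $S^c$, and the pairs appearing in \eqref{eq_coproduct}. Hence $\Sym_n=(\Sym_p\otimes\Sym_{n-p})\Delta_p$. The space on the right of a) is the kernel of $\Sym_p\otimes\Sym_{n-p}$.

b) For $a\ne b$, the map $\Sym_2$ acts on the span of $x_ax_b$ and $x_bx_a$ by $\left(\begin{smallmatrix}1&q_{ab}\\q_{ab}&1\end{smallmatrix}\right)$. It acts on $x_a^2$ by $1+q_{aa}$.
\end{proof}

\subsection{Branches}\label{subsec_branches}

Let $z=\rho e^{2\pi\ii t}$ and $w=\rho'e^{2\pi\ii t'}$, with distinct $t,t'\in(0,1)$ and $\rho\ge\rho'>0$. Then $1-w/z$ has positive real part. For $m\in\C$ we put
\[
z^m=\rho^me^{2\pi\ii mt},\qquad (z-w)^m=z^m(1-w/z)^m,
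\]
with the principal branch in the last factor. These expressions are continuous in the radii, also at $\rho=\rho'$. For $\rho=\rho'=1$ both orders of $z,w$ are allowed, and
\begin{equation}\label{eq_phase}
(w-z)^m=e^{\pi\ii m}\,(z-w)^m\qquad\text{if }t<t'.
\end{equation}
Indeed, $1-w/z$ has argument $\pi(t'-t)-\pi/2$, and $1-z/w$ is its complex conjugate. So the arguments assigned to $z-w$ and $w-z$ are $\pi(t+t')-\pi/2$ and $\pi(t+t')+\pi/2$.

\section{The Quantum Symmetrizer Formula}

\subsection{The Quantum Monodromy Numbers}

Fix complex parameters $m=(m_i,m_{ij})$, where $1\le i,j\le n$, $i\ne j$, and $m_{ij}=m_{ji}$. We write $\sigma m=(m_{\sigma^{-1}(i)},m_{\sigma^{-1}(i)\sigma^{-1}(j)})$. For radii $\rho_1\ge\dots\ge\rho_n>0$ and $t\in(0,1)^n$ with distinct entries, let $z_i=\rho_ie^{2\pi\ii t_i}$ and
\[
f_m^\rho(t)=\prod_i z_i^{m_i+1}\prod_{i<j}(z_i-z_j)^{m_{ij}}.
\]
The extra factors $z_i$ come from $\dd z_i/2\pi\ii=z_i\,\dd t_i$. We omit $\rho$ if all radii are $1$.

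\begin{definition}
The \emph{quantum monodromy number} and its \emph{reduced} version are
\[
\F(m)=\lim_{\rho\to(1,\dots,1)}\int_{(0,1)^n}f^\rho_m(t)\,\dd t,
\qquad
\rF(m)=\int_{\triangle}f_m(t)\,\dd t.
\]
The limit is taken through $\rho_1>\dots>\rho_n$, and $\triangle=\{0<t_1<\dots<t_n<1\}$. The parameters are called \emph{subpolar} if
\[
\sum_{i<j,\ i,j\in J}\operatorname{Re}m_{ij}>1-|J|\qquad\text{for all }J\subset\{1,\dots,n\}\text{ with }|J|\ge2.
\]
No condition is imposed on the $m_i$.
\end{definition}

These are the numbers $\F_-$ and $\rF_-$ in Lentner's Main Theorem, see \cite[Definitions 5.13 and 5.17]{Len21}. Binomial expansion at strictly decreasing radii shows that $\F(m)$ is an Abel sum of the series in \cite[Definition 5.1]{Len21}. The ordinary convergence of that series is a separate assertion there, which we neither need nor reprove.

\subsection{A Pointwise Inequality}

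The next lemma bounds a product over all pairs of points by a product along a single path through the points.

\begin{lemma}\label{lm_path}
Let $\mu_{ij}=\mu_{ji}\in\R$ and $\theta\ge0$. Suppose that every nonempty $J\subset\{1,\dots,n\}$ satisfies
\[
e(J):=\theta\,(|J|-1)+\sum_{i<j,\ i,j\in J}\mu_{ij}\ \ge\ 0.
\]
Let $z_1,\dots,z_n\in\C$ be distinct, put $d_{ij}=|z_i-z_j|$, and let $\diam J=\max_{i,j\in J}d_{ij}$. Then every nonempty $J$ has an enumeration $j_1,\dots,j_k$ such that, for all positive $R\ge\diam J$,
\[
\prod_{i<j,\ i,j\in J}d_{ij}^{\,\mu_{ij}}\ \prod_{l=1}^{k-1}d_{j_lj_{l+1}}^{\,\theta}\ \le\ R^{e(J)}\prod_{i<j,\ i,j\in J}n^{|\mu_{ij}|}.
\]
\end{lemma}

\begin{proof}
We use induction on $k=|J|$. For $k=1$ both sides are $1$. For $k\ge2$ it suffices to treat $R=\diam J$, because $e(J)\ge0$.

Let $z_p$ be an endpoint of a diameter. The $k$ numbers $d_{pj}$, $j\in J$, include $0$ and $R$, so they leave a gap of length at least $R/n$. Cutting at this gap splits $J$ into nonempty sets $J',J''$. By the triangle inequality,
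\[
R/n\le d_{ij}\le R\qquad\text{for all }i\in J',\ j\in J''.
\]
Enumerate first $J'$ and then $J''$, each as given by induction, and use their bounds with the same $R$. The remaining factors on the left are $d_{ij}^{\,\mu_{ij}}\le n^{|\mu_{ij}|}R^{\mu_{ij}}$ for $i\in J'$, $j\in J''$, and one factor $d^{\,\theta}\le R^\theta$ where the two enumerations meet. The exponents of $R$ add up to $e(J)$.
\end{proof}

\subsection{The Formula}

\begin{theorem}\label{thm_formula}
Let $m$ be subpolar. Then the limit $\F(m)$ exists, the integrals $\rF(\sigma m)$ converge absolutely, and
\[
\F(m)=\sum_{\sigma\in\Sn}q(\sigma)\,\rF(\sigma m),
\qquad q(\sigma)=\prod_{i<j,\ \sigma(i)>\sigma(j)}e^{\pi\ii m_{ij}}.
\]
\end{theorem}

\begin{proof}
Subpolarity consists of finitely many strict inequalities. So the hypothesis of Lemma \ref{lm_path} holds for $\mu_{ij}=\operatorname{Re}m_{ij}$ and some $\theta\in[0,1)$. Take $2\ge\rho_1\ge\dots\ge\rho_n\ge\frac12$. Then
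\[
16\ \ge\ |z_i-z_j|^2=(\rho_i-\rho_j)^2+4\rho_i\rho_j\sin^2\pi(t_i-t_j)\ \ge\ \sin^2\pi(t_i-t_j).
\]
The arguments assigned to $z_i$ and $z_i-z_j$ are bounded. Hence the lemma, with $J=\{1,\dots,n\}$ and $R=4$, gives
\[
|f^\rho_m(t)|\ \le\ C\prod_{i<j}|z_i-z_j|^{\mu_{ij}}
\ \le\ C'\sum_{\tau\in\Sn}\ \prod_{l=1}^{n-1}\big|\sin\pi(t_{\tau(l)}-t_{\tau(l+1)})\big|^{-\theta},
\]
with constants independent of $\rho$ and $t$. Integrate the summand for $\tau$ over $t_{\tau(1)},t_{\tau(2)},\dots$ in this order. By periodicity the result is $\big(\int_0^1|\sin\pi s|^{-\theta}\dd s\big)^{n-1}$, which is finite. By dominated convergence, $\F(m)$ exists and equals the absolutely convergent integral $\int_{(0,1)^n}f_m(t)\,\dd t$.

Up to a null set, the cube is the disjoint union of the simplices $\{t:\sigma t\in\triangle\}$. On such a simplex, $t_i>t_j$ if and only if $\sigma(i)>\sigma(j)$. In $f_m(t)$, each difference of two points begins with the point of smaller index. In $f_{\sigma m}(\sigma t)$, it begins with the point of smaller angle. The two differ exactly at the inversions of $\sigma$, so \eqref{eq_phase} gives
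\[
f_m(t)=q(\sigma)\,f_{\sigma m}(\sigma t).
\]
Integrating over the simplex and summing over $\sigma$ proves the remaining assertions.
\end{proof}

\section{Screening Operators on Arcs}

\subsection{Vertex Operators}

Let $\Lambda$ be a positive-definite lattice, not necessarily integral. The Fock space $\cH$ is the symmetric algebra on elements $\alpha(-k)$ of degree $k\ge1$, which depend linearly on $\alpha\in\Lambda\otimes\C$. Let $\alpha(-k)$ act by multiplication, and let $\alpha(k)$ be the derivation with $\alpha(k)\beta(-l)=k\delta_{kl}(\alpha,\beta)$.

The space $\cH$ has a positive-definite inner product, linear in the second argument, with $\|1\|=1$ and $\alpha(k)^*=\alpha(-k)$ for $\alpha\in\Lambda\otimes\R$. The monomials formed from an orthonormal basis of $\Lambda\otimes\R$ are an orthogonal basis of $\cH$.

Let $\V_\Lambda=\bigoplus_{\lambda\in\Lambda}\cH e^\lambda$ be the orthogonal sum of copies of $\cH$. It is graded by $\lambda$ and by the degree, with finite-dimensional components. The product of these components is the algebraic completion $\overline\V_\Lambda$, which contains the Hilbert space completion $\widehat\V_\Lambda$.

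For $\alpha\in\Lambda$ put
\[
E^-_\alpha(z)=\exp\Big(\sum_{k\ge1}\frac{\alpha(-k)}{k}z^{k}\Big),\qquad
E^+_\alpha(z)=\exp\Big(-\sum_{k\ge1}\frac{\alpha(k)}{k}z^{-k}\Big),
\]
and $E_\alpha(z)=E^-_\alpha(z)E^+_\alpha(z)$. The \emph{vertex operator} is
\[
Y_\alpha(z)\,ue^\lambda=z^{(\alpha,\lambda)}\big(E_\alpha(z)u\big)\,e^{\lambda+\alpha}.
\]
This is the operator $\mathrm{Y}(e^{\phi_\alpha},z)$ of \cite{Len21}, under $\partial^k\phi_\alpha=(k-1)!\,\alpha(-k)$ and $e^{\phi_\lambda}=e^\lambda$.

The matrix coefficients of $E_\alpha(z)$ between vectors of $\cH$ are Laurent polynomials. On this level, $E_\alpha(z)^*=E_{-\alpha}(z)$ for $|z|=1$. The operator $E^+_\alpha(z)$ is the substitution $\beta(-k)\mapsto\beta(-k)-(\alpha,\beta)z^{-k}$. Applying it to $E^-_\beta(w)$ gives the familiar formula
\begin{equation}\label{eq_ope}
E_\alpha(z)E_\beta(w)=(1-w/z)^{(\alpha,\beta)}\,N_{\alpha,\beta}(z,w),
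\end{equation}
expanded in powers of $w/z$, where
\[
N_{\alpha,\beta}(z,w)=E^-_\alpha(z)E^-_\beta(w)E^+_\alpha(z)E^+_\beta(w)=N_{\beta,\alpha}(w,z).
\]
The matrix coefficients of $N_{\alpha,\beta}$ are Laurent polynomials too, and $N_{\alpha,-\alpha}(z,z)=\mathrm{id}$.

\begin{definition}
For an interval $A\subset[0,1]$ we define $\scr^A_\alpha:\V_\Lambda\to\overline\V_\Lambda$ by the componentwise integral
\[
\scr^A_\alpha=\int_A Y_\alpha(z)\,z\,\dd t,\qquad z=e^{2\pi\ii t}.
\]
The \emph{screening operator} is $\scr_\alpha=\scr_\alpha^{[0,1]}$.
\end{definition}

Thus $\scr_\alpha$ replaces each power $z^c$ in $Y_\alpha(z)$ by $\int_0^1e^{2\pi\ii(c+1)t}\dd t$, which is the formal residue of \cite[Definition 3.10]{Len21}. The operator $\scr^A_\alpha$ is additive in $A$.

\subsection{The Norm Bound}

\begin{lemma}\label{lm_norm}
If $\|\alpha\|\le1$, then $\scr^A_\alpha$ extends to a bounded operator on $\widehat\V_\Lambda$, and
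\[
\|\scr^A_\alpha\|\le|A|^{1/2}.
\]
\end{lemma}

\begin{proof}
For a Laurent polynomial $f$, let $E[f]=\int_0^1f(z)E_\alpha(z)\,\dd t$. This is the constant term of $f(z)E_\alpha(z)$, so it maps $\cH$ to $\cH$. Put $s=\|\alpha\|^2$ and write $(1-x)^{s-1}=\sum_{k\ge0}c_kx^k$. Then $c_0=1$, and $c_k=\prod_{j=1}^k(1-s/j)\ge0$ because $s\le1$.

Applying \eqref{eq_ope} twice, we get the identity of formal series
\begin{multline*}
\Big(1-\frac zw\Big)^{s-1}E_{-\alpha}(w)E_\alpha(z)+\frac wz\Big(1-\frac wz\Big)^{s-1}E_\alpha(z)E_{-\alpha}(w)\\
=\sum_{k\in\Z}\Big(\frac zw\Big)^kN_{\alpha,-\alpha}(z,w)=\sum_{k\in\Z}\Big(\frac zw\Big)^k\,\mathrm{id}.
\end{multline*}
In the last step we used that a Laurent polynomial multiplied by $\sum_{k\in\Z}(z/w)^k$ may be evaluated at $w=z$. Take the matrix coefficient from $u\in\cH$ to itself, multiply by $f(z)\overline{f(w)}$ with $\overline w=w^{-1}$, and extract the constant term. This gives
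\[
\sum_{k\ge0}c_k\Big(\big\|E[z^kf]\,u\big\|^2+\big\|E[z^{-k-1}f]^*\,u\big\|^2\Big)=\|f\|_{L^2}^2\,\|u\|^2.
\]
The sum is finite for degree reasons. Its terms are nonnegative, so $\|E[f]u\|\le\|f\|_{L^2}\|u\|$.

By density, $E[f]$ is defined on the Hilbert space completion of $\cH$ for all $f\in L^2(0,1)$. It has norm at most $\|f\|_{L^2}$, and its matrix coefficients are given by the same integral. On the summand $\cH e^\lambda$, the operator $\scr^A_\alpha$ is $E[f]$ for
\[
f(t)=\mathbf 1_A(t)\,e^{2\pi\ii((\alpha,\lambda)+1)t},
\]
followed by $e^\lambda\mapsto e^{\lambda+\alpha}$. Here $\|f\|_{L^2}=|A|^{1/2}$, and different summands have orthogonal images.
\end{proof}

\subsection{The Exchange Relation}

\begin{lemma}\label{lm_exchange}
Let $\|\alpha\|,\|\beta\|\le1$ and $m=(\alpha,\beta)$. If $\sup A\le\inf B$, then
\[
\scr^B_\beta\,\scr^A_\alpha=e^{\pi\ii m}\,\scr^A_\alpha\,\scr^B_\beta.
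\]
If $m\in\N_0$, the same equation holds for all intervals $A,B$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm_norm} and additivity, both sides are norm continuous in the endpoints of the intervals. In the first case we may therefore assume that $A$ and $B$ are disjoint compact intervals in $(0,1)$. Write $z=e^{2\pi\ii t}$ for $t\in A$ and $w=e^{2\pi\ii t'}$ for $t'\in B$.

We compare the matrix coefficients from $ue^\lambda$ to $u'e^{\lambda+\alpha+\beta}$, for homogeneous $u,u'\in\cH$. For $0<\rho<1$, let $\rho^D$ multiply the components of degree $d$ by $\rho^d$. Then $\rho^DE_\beta(w)u=\rho^{\deg u}E_\beta(\rho w)u$. By \eqref{eq_ope}, the coefficient of $\scr^A_\alpha\rho^D\scr^B_\beta$ is
\[
\rho^{\deg u}\int_A\int_B z^{(\alpha,\lambda)+1}w^{(\beta,\lambda)+1}\,z^m(1-\rho w/z)^m\,\langle u',N_{\alpha,\beta}(z,\rho w)u\rangle\,\dd t'\,\dd t.
\]
The sum over intermediate degrees commutes with the integral, because the binomial series converges uniformly for $\rho<1$.

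As $\rho\to1$, the operators $\rho^D$ tend strongly to the identity. The integrand converges uniformly, since either $z$ stays away from $w$ or $m\in\N_0$. So the coefficient of $\scr^A_\alpha\scr^B_\beta$ is
\[
\int_A\int_B (z-w)^m\;z^{(\alpha,\lambda)+1}w^{(\beta,\lambda)+1}\,\langle u',N_{\alpha,\beta}(z,w)u\rangle\,\dd t'\,\dd t.
\]
Since $N_{\beta,\alpha}(w,z)=N_{\alpha,\beta}(z,w)$, the coefficient of $\scr^B_\beta\scr^A_\alpha$ is the same integral with $(w-z)^m$ in place of $(z-w)^m$. Now apply \eqref{eq_phase}. For $m\in\N_0$ that identity holds for all $t,t'$.
\end{proof}

\section{The Nichols Algebra Action}

\begin{theorem}\label{thm_action}
Let $\Lambda$ be a positive-definite lattice with a basis $\alpha_1,\dots,\alpha_r$ such that $\|\alpha_a\|^2\le1$ for all $a$. Then the screening operators $\scr_{\alpha_a}:\V_\Lambda\to\overline\V_\Lambda$ can be composed arbitrarily often, and they satisfy all relations of the Nichols algebra with braiding
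\[
q_{ab}=e^{\pi\ii(\alpha_a,\alpha_b)}.
\]
Moreover, they extend to operators of norm at most $1$ on $\widehat\V_\Lambda$, so this Hilbert space is a module over the Nichols algebra.
\end{theorem}

\begin{proof}
The extension is given by Lemma \ref{lm_norm}. To compose screening operators means to apply $\scr_\alpha$ to each homogeneous component of a vector $y=\sum_\nu y_\nu$ and to sum the resulting coefficients. For $y\in\widehat\V_\Lambda$, $v\in\V_\Lambda$ and $\|\alpha\|\le1$, the Cauchy--Schwarz inequality gives
\[
\sum_\nu|\langle v,\scr_\alpha y_\nu\rangle|=\sum_\nu|\langle(\scr_\alpha^*v)_\nu,y_\nu\rangle|\le\|v\|\,\|y\|.
\]
So these series converge absolutely, with sum $\langle v,\scr_\alpha y\rangle$. Thus all compositions exist and agree with the products of bounded operators.

For an interval $A\subset[0,1]$, let $\scr^A$ be the homomorphism from the tensor algebra of $M$ to the bounded operators on $\widehat\V_\Lambda$ with $x_a\mapsto\scr^A_{\alpha_a}$. We show by induction on $n$ that
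\[
\scr^A(K_n)=0\qquad\text{for every interval }A.
\]
The case $A=[0,1]$ is the theorem. For $n\le1$ there is nothing to prove.

Let $n=2$. By Lemma \ref{lm_algebra}\,b), we must consider $x_bx_a-q_{ab}\,x_ax_b$ with $(\alpha_a,\alpha_b)\in\Z$. The vectors have length at most $1$ and $\alpha_a\ne-\alpha_b$, so $(\alpha_a,\alpha_b)>-1$. Hence $(\alpha_a,\alpha_b)\in\N_0$, and Lemma \ref{lm_exchange} with $B=A$ gives the relation.

Let $n\ge3$. Cut $A$ into its left half $A'$ and its right half $A''$. In a monomial $\scr^A(x_\ba)$, replace every factor $\scr^A_\alpha$ by $\scr^{A'}_\alpha+\scr^{A''}_\alpha$ and expand. The terms are indexed by the set $S$ of positions that carry $A'$. Move these factors to the left with Lemma \ref{lm_exchange}. Each pair $i<j$ with $i\notin S$ and $j\in S$ contributes $q_{a_ia_j}$, exactly as in \eqref{eq_coproduct}. Therefore, for all $x\in M^{\otimes n}$,
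\[
\scr^A(x)=\sum_{p=0}^n\ \mathrm{mult}\circ\big(\scr^{A'}\otimes\scr^{A''}\big)(\Delta_px),
\]
where $\mathrm{mult}$ multiplies the two operators. If $x\in K_n$, the terms with $0<p<n$ vanish by Lemma \ref{lm_algebra}\,a) and the induction hypothesis. What remains is
\[
\scr^A(x)=\scr^{A'}(x)+\scr^{A''}(x).
\]

On the other hand, Lemma \ref{lm_norm} gives $\|\scr^B(x)\|\le C|B|^{n/2}$ for every interval $B$, where $C$ is the sum of the absolute values of the coefficients of $x$. Bisecting $k$ times, we obtain
\[
\|\scr^A(x)\|\ \le\ 2^k\cdot C\,(2^{-k}|A|)^{n/2}.
\]
Since $n\ge3$, the right side tends to $0$ as $k\to\infty$. Hence $\scr^A(x)=0$.
\end{proof}

\begin{example}[Quantum groups]
Let $\gamma_1,\dots,\gamma_r$ be the simple roots of a finite-dimensional semisimple Lie algebra $\mathfrak g$, and let $p$ be an integer with $p\ge(\gamma_a,\gamma_a)$ for all $a$. The theorem applies to $\alpha_a=-\gamma_a/\sqrt p$, and the braiding is $q^{(\gamma_a,\gamma_b)}$ with $q=e^{\pi\ii/p}$. The corresponding Nichols algebra, denoted $u_q(\mathfrak g)^+$ in \cite{Len21}, therefore acts on $\widehat\V_\Lambda$ by bounded operators. For $\mathfrak g=\mathfrak{sl}_2$, $(\gamma_1,\gamma_1)=2$ and $p\ge2$, this is the relation $\scr_{\alpha_1}^{\,p}=0$.
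\end{example}

\end{document}
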